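\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{The largest Ramsey number of a cycle versus a graph with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie and Freschi proved that $R(C_k,H)\le (k-1)m+1$ for every graph $H$ with $m$ edges and no isolated vertices. We determine the best possible bound. For every $k$ above an absolute constant and every $m\ne2$, the maximum of $R(C_k,H)$ over these graphs is exactly
\[
\max\left\{2m+\left\lfloor\frac{k-1}2\right\rfloor,\ (k-1)\left\lfloor\frac{\sqrt{8m+1}-1}2\right\rfloor+1\right\},
\]
and for $m=2$ it is $k+1$. Together with known results for fixed $k$, this determines the maximum for all but finitely many pairs $(k,m)$.
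\end{abstract}

\section{Introduction}

The Ramsey number $R(C_k,H)$ is the least $N$ such that every $N$-vertex graph $G$ contains the cycle $C_k$ or has $H\subseteq\ol G$. For $k\ge3$ and $m\ge1$ let
\[
f(k,m)=\max\{R(C_k,H): H\text{ has $m$ edges and no isolated vertices}\}.
\]
Throughout, $h=\lfloor (k-1)/2\rfloor$.

\paragraph{Previous results.}
The best known bound with no relation imposed between $k$ and $m$ is due to Cambie and Freschi~\cite{CF}:
\[
f(k,m)\le(k-1)m+1.
\]
It answers a question of Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS93}. Exact results are known in the following cases.
\begin{itemize}
\item If $m$ is large in terms of $k$, then $f(k,m)=2m+h$. This is due to Goddard and Kleitman~\cite{GK} and Sidorenko~\cite{Sid} for $k=3$ (and all $m$), to Erd\H os et al.~\cite{EFRS93} for even $k$, to Jayawardene~\cite{Jay} for $k=5$, and to Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP} for odd $k\ge7$. The constants given in~\cite{CFMPP} require $m$ to be at least of order $k^{108}$.
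\item If $k$ is large in terms of $H$, Burr~\cite{Burr} determined $R(C_k,H)$. Following~\cite{PS,HHKL}, Kuang and Wang~\cite{KW} showed that Burr's formula holds whenever $k\ge C|H|$, for an absolute constant $C$. This covers all graphs with $m$ edges only when $m=O(k)$.
\item For cliques, $R(C_k,K_t)=(k-1)(t-1)+1$ when $k\ge C\log t/\log\log t$, by Keevash, Long and Skokan~\cite{KLS}. A recent preprint~\cite{OAI} gives the same formula for all $k\ge t\ge3$ except $k=t=3$.
\end{itemize}

\paragraph{New results.}
Let $t(m)$ be the largest integer $t$ with $\binom t2\le m$. Define
\[
F_k(m)=\max\{2m+h,\ (k-1)(t(m)-1)+1\}\quad(m\ne2),\qquad F_k(2)=k+1.
\]

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that $f(k,m)=F_k(m)$ for all $k\ge k_0$ and all $m\ge1$.
\end{theorem}

This improves the bound of~\cite{CF} by a factor of order $\min\{k,\sqrt m\}$, and it covers the whole range between the results of~\cite{KW} and~\cite{CFMPP}.

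\begin{corollary}\label{cor}
\textup{(i)} We have $f(k,m)=F_k(m)$ for all but finitely many pairs with $k\ge3$ and $m\ge1$. In particular, there is an absolute constant $C$ such that, for all $k\ge3$ and $m\ge1$,
\[
f(k,m)\le\max\{2m+h,\ (k-1)\sqrt{2m}\}+C.
\]
\textup{(ii)} For all large $k$, the least $m^*$ such that $f(k,m)=2m+h$ for every $m\ge m^*$ is
\[
m^*=\left\lceil\frac{(k-2)^2-h}{2}\right\rceil .
\]
\end{corollary}

\begin{proof}
(i) For each $k<k_0$, both $f(k,m)$ and $F_k(m)$ equal $2m+h$ for all large $m$, by the results above. Also $t(m)-1\le\sqrt{2m}$.

(ii) If $t(m)\ge k-1$, then $2m\ge(k-1)(t(m)-1)$, so $F_k(m)=2m+h$. If $t(m)=k-2$, then $F_k(m)=\max\{2m+h,(k-2)^2\}$. The displayed value of $m^*$ satisfies $t(m^*-1)=k-2$, and the claim follows.
\end{proof}

We do not compute $k_0$, and the value given by our proof is very large. For the finitely many exceptional pairs we do not improve on~\cite{CF}.

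\paragraph{Method.}
The main tool is Proposition~\ref{structure}, which finds in a $C_k$-free graph one of three kinds of set with a small neighbourhood. We embed part of $H$ in such a set and the rest, by induction, outside its neighbourhood. This general scheme comes from~\cite{CFMPP,CF}, and the idea of removing an independent set that meets many edges is suggested at the end of~\cite{CF}.

The proof of Proposition~\ref{structure} extracts an expander with small boundary, in the spirit of~\cite{KS,PTT}. It also uses the cycle extension argument of Chv\'atal and Erd\H os~\cite{CE}, and length adjusters as in Liu and Montgomery~\cite{LM} and in~\cite{PS,HHKL}.

\section{Preliminaries}

For $X\subseteq V(G)$, let $\Gamma(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $\Gamma[X]=X\cup\Gamma(X)$. A vertex set \emph{meets} an edge if it contains an end of that edge. We write $\alpha$, $\delta$, $\chi$ for the independence number, minimum degree and chromatic number. The path $P_j$ has $j$ vertices, and the length of a path is its number of edges. Let $\sigma(H)$ be the least size of a colour class in a proper $\chi(H)$-colouring of $H$.

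Every graph $H$ has a subgraph of minimum degree at least $\chi(H)-1$. Hence $e(H)\ge\binom{\chi(H)}2$, with equality only for a clique plus isolated vertices. In particular, $\chi(H)\le t(e(H))$.

We use the following known results.
\begin{itemize}
\item[(T1)] \cite{Burr} For each $H$ with at least one edge and all sufficiently large $k$, we have $R(C_k,H)=(k-1)(\chi(H)-1)+\sigma(H)$.
\item[(T2)] \cite{BS} For $j\ge2$, a graph with $n$ vertices and more than $100jn^{1+1/j}$ edges contains $C_{2j}$.
\item[(T3)] \cite[Theorem 1]{EFRS78}, in weakened form: $R(C_k,K_n)\le3kn^{1+1/h}$ for $k\ge3$ and $n\ge2$.
\item[(T4)] \cite[Proposition 9]{CFMPP} $R(C_k,pK_2)=2p+h$ for $p\ge k\ge3$.
\item[(T5)] \cite[Lemma 6]{CFMPP}, a consequence of a theorem of H\"aggkvist: $R(P_j,H)\le|H|+j(\chi(H)-1)$ for all $j\ge1$ and all $H$.
\item[(T6)] \cite[Lemma 8]{CFMPP} For $k\ge5$, the vertices at distance exactly $2$ from a vertex of a $C_k$-free graph span no $P_{2k}$.
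\end{itemize}

\paragraph{The lower bound in Theorem~\ref{main}.}
The constructions are standard. The join of $K_h$ with $2m-1$ independent vertices has no cycle longer than $2h<k$, and its complement has no $mK_2$. So $f(k,m)\ge2m+h$.

Next let $t=t(m)$. The union of $t-1$ disjoint copies of $K_{k-1}$ is $C_k$-free, and its complement has no $K_t$. Taking any $m$-edge graph $H\supseteq K_t$ gives $f(k,m)\ge(k-1)(t-1)+1$.

Finally, the complement of $K_{k-1}\cup K_1$ has no $2K_2$, so $f(k,2)\ge k+1$.

\section{Sets with small neighbourhoods in $C_k$-free graphs}

In this section $s\ge2$ is a fixed integer, and
\[
\theta=\frac1{50s^3},\qquad c_s=\theta^s.
\]
Asymptotic notation refers to $k\to\infty$ with $s$ fixed.

\begin{proposition}\label{structure}
Let $k$ be sufficiently large in terms of $s$. Every $C_k$-free graph $G$ with $2k\le|G|\le k^{10}(\delta(G)+1)$ contains one of the following:
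\begin{itemize}
\item[\textup{(a)}] a set $X$ with $|X|\ge c_sk$ and $|\Gamma[X]|\le k-1$;
\item[\textup{(b)}] an independent set $X$ with $|X|=s$ and $|\Gamma[X]|\le10k$;
\item[\textup{(c)}] an independent set $X$ with $|X|\ge k$ and $|\Gamma[X]|\le(2+1/s)|X|$.
\end{itemize}
\end{proposition}

The exact bound $k-1$ in (a) comes from the next lemma.

\begin{lemma}\label{small}
Let $G$ be $C_k$-free and let $A\subseteq V(G)$, with $|A|$ sufficiently large in terms of $s$. Suppose that $\alpha(G[A])<s$ and $|\Gamma(A)|\le3\theta|A|$. Then some set $X$ satisfies $|X|\ge|A|/(4s^2)$ and $|\Gamma[X]|\le k-1$.
\end{lemma}

\begin{proof}
A maximal independent subset of $A$ dominates $A$, so some $v\in A$ has at least $|A|/s-1$ neighbours in $A$. Partition these neighbours into as few paths as possible. Choosing one end of each path gives an independent set, so there are fewer than $s$ paths. One of them, $w_1\dots w_p$, therefore has $p\ge|A|/(2s^2)$. The cycles $vw_1\dots w_iv$ have all lengths from $3$ to $p+1$, so $p+1<k$.

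Call the edges $vw_1$ and $w_1w_2$ \emph{protected}. Among the cycles in $G[\Gamma[A]]$ of length at most $k+1$ that contain both protected edges, let $C$ be a longest one. Its length is not $k$. It is not $k+1$ either, since the chord $vw_2$ would then give a $C_k$. Thus $p+1\le|C|\le k-1$.

Orient $C$ and write $y^+$ for the successor of $y$. Let $Y$ be the set of $y\in V(C)$ such that $y,y^+\in A$ and $yy^+$ is not protected. Then $|Y|\ge p-1-2|\Gamma(A)|$.

Among any $s$ vertices of $Y$ there are two, $y_1$ and $y_2$, whose successors are adjacent. Deleting $y_1y_1^+$ and $y_2y_2^+$ from $C$ and then adding $y_1^+y_2^+$ gives a $y_1$--$y_2$ path on $V(C)$ containing both protected edges. By the maximality of $C$, this path cannot be closed into a cycle through one or two vertices of $\Gamma[A]\setminus V(C)$. This has two consequences.
\begin{itemize}
\item Every vertex outside $C$ has fewer than $s$ neighbours in $Y$.
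\item Every matching between $Y$ and $A\setminus V(C)$ has fewer than $4^s$ edges. Otherwise, by Ramsey's theorem, $s$ of its ends outside $C$ form a clique, and we apply the observation above to their partners in $Y$.
\end{itemize}
Take a maximal such matching. Each vertex of $Y$ with a neighbour in $A\setminus V(C)$ has a matched neighbour there, so there are at most $s4^s$ such vertices. At most $s|\Gamma(A)|$ vertices of $Y$ have a neighbour in $\Gamma(A)\setminus V(C)$. The remaining vertices of $Y$ form a set $X$ with $\Gamma[X]\subseteq V(C)$ and
\[
|X|\ge p-1-(s+2)|\Gamma(A)|-s4^s\ge\frac{|A|}{4s^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Assume that (b) fails. The symbol $\Gamma$ always refers to $G$.

\medskip\noindent\emph{Removing vertices of low degree.}
For $i=1,\dots,s$ in turn, put $Z_i=\Gamma[\{v_1,\dots,v_{i-1}\}]$ and try to choose $v_i\notin Z_i$ whose closed neighbourhood in $G-Z_i$ has at most $\theta^{s-i}k$ vertices. If all $s$ choices succeed, then (b) holds. So the process fails at some $i$.

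Put $Z=Z_i$ and $G'=G-Z$. Then $|Z|\le2\theta^{s-i+1}k\le k$, so $G'$ is nonempty, and $\delta:=\delta(G')$ satisfies $\delta+1>\theta^{s-i}k$. Since $\delta(G)\le\delta+|Z|$, we obtain
\begin{equation}\label{basic}
\delta+1>\theta^{s-1}k,\qquad |Z|\le\min\{k,\,2\theta(\delta+1)\},\qquad |G'|\le k^{11}\delta.
\end{equation}

\medskip\noindent\emph{An expander with small boundary.}
Let $\gamma=k^{-0.01}$ and $\psi(x)=2\gamma x\log_2(4|G'|/x)$. The function $\psi$ is increasing on $(0,|G'|]$. For $U\subseteq V(G')$, let $\partial U$ be the set of vertices of $U$ with a neighbour in $V(G')\setminus U$. Choose a smallest $U$ such that
\[
|U|\ge\delta/2\quad\text{and}\quad|\partial U|\le\psi(|U|).
\]
Such a set exists, since $V(G')$ qualifies. Put $A=U\setminus\partial U$. By \eqref{basic}, $\psi(|U|)\le2\gamma|U|\log_2(8k^{11})=o(|U|)$. Each vertex of $A$ has at least $\delta$ neighbours in $U$. Hence
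\begin{equation}\label{piece}
|A|=(1-o(1))|U|,\qquad |U|\ge\delta+1,\qquad \Gamma[A]\subseteq U\cup Z,\qquad |Z|\le2\theta|U|.
\end{equation}

We claim that every $B\subseteq U$ with $\delta/2\le|B|\le|U|/2$ satisfies $|\Gamma(B)\cap U|\ge\gamma|B|$. Suppose that $S=\Gamma(B)\cap U$ is smaller. Then $U_1=B\cup S$ and $U_2=U\setminus B$ are proper subsets of $U$ of size at least $\delta/2$. Also $\partial U_1\subseteq S\cup(\partial U\cap B)$ and $\partial U_2\subseteq S\cup(\partial U\setminus B)$. By the minimality of $U$,
\[
\psi(|B|)+\psi(|U|-|B|)\le\psi(|U_1|)+\psi(|U_2|)<|\partial U_1|+|\partial U_2|\le\psi(|U|)+2\gamma|B|.
\]
But the left side is at least $\psi(|U|)+2\gamma|B|\log_2(|U|/|B|)\ge\psi(|U|)+2\gamma|B|$. This proves the claim.

Put $\ell=k^{0.02}$. The claim gives the following linking property.
\begin{itemize}
\item[(L)] If $|W|\le k^{0.8}$, then any two vertices $x,y\in A$ are joined in $G[U]$ by a path of length at most $\ell$ with no internal vertex in $W$.
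\end{itemize}
Indeed, assume $x,y\notin W$ and consider balls around $x$ in $G[U\setminus W]$. We have $|W|\le\gamma\delta/4$, so the ball of radius $1$ has at least $\delta/2$ vertices. While the ball has at most $|U|/2$ vertices, each further step multiplies its size by at least $1+\gamma/2$. As $|U|\le k^{11}\delta$, its size exceeds $|U|/2$ after $O(\gamma^{-1}\log k)=o(\ell)$ steps. The same holds for $y$, so the two balls intersect.

\medskip\noindent\emph{Outcomes (a) and (c).}
Suppose that $|U|\le9k$. Then $|\Gamma[A]|\le10k$, so $\alpha(G[A])<s$ because (b) fails. By \eqref{basic} and \eqref{piece}, $|\Gamma(A)|\le3\theta|A|$ and $|A|\ge\theta^{s-1}k/2$. Lemma~\ref{small} now gives (a).

Suppose that $|U|>9k$ and $G[A]$ is bipartite. Its larger side $X$ has $|X|\ge(1/2-o(1))|U|\ge k$ and $|\Gamma[X]|\le(1+2\theta)|U|\le(2+1/s)|X|$. This is (c).

It remains to consider the case where $|U|>9k$ and $G[A]$ is not bipartite. We find a $C_k$, which is a contradiction.

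\medskip\noindent\emph{Even cycles.}
We first prove the following.
\begin{itemize}
\item[(C)] If $|W|\le2k$ and $j$ is an integer with $51\le j\le k^{0.6}$, then $G[U\setminus W]$ contains a $C_{2j}$ in which every edge has an end in $A$.
\end{itemize}
Call a vertex of $A\setminus W$ \emph{poor} if its closed neighbourhood in $G[U\setminus W]$ has at most $\delta/(3s)$ vertices. Suppose that there are at least $k$ poor vertices. Then $\delta\le\delta/3+2k$, so $\delta/(3s)\le k/s$. We can therefore greedily choose an independent set $X$ of $s$ poor vertices. It has $|\Gamma[X]|\le k+|W|+|Z|\le4k$, contrary to the failure of (b).

So at least $|A|-3k\ge|U|/2$ vertices of $A\setminus W$ are not poor, and $G[U\setminus W]$ has at least $\delta|U|/(16s)$ edges with an end in $A$. By \eqref{basic}, $|U|\le\delta^{13}$, and hence $100j|U|^{1/j}\le100k^{0.6}\delta^{0.26}=o(\delta)$. Now (T2) gives (C).

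\medskip\noindent\emph{A path of adjustable length.}
Take a breadth-first search tree of $G[U]$ rooted in $A$. By (L), it contains all of $A$ within depth $\ell$. Since $G[A]$ is not bipartite, some edge $a_0b_0$ of $G[A]$ joins vertices whose depths have equal parity. So $a_0b_0$ lies on an odd cycle $O_0\subseteq G[U]$ of length at most $2\ell+1$. The lengths of the two $a_0$--$b_0$ arcs of $O_0$ differ by an odd number $g\le2\ell$.

Let $r=\lceil k^{0.7}\rceil$. Using (C) with $j=51$, choose cycles $O_1,\dots,O_r$ of length $102$, disjoint from each other and from $O_0$, each with at least $51$ vertices in $A$. The pairs at distance $50$ along $O_i$ form two $51$-cycles, and this auxiliary graph has independence number $50$. So there are $a_i,b_i\in A$ on $O_i$ whose two arcs have lengths $50$ and $52$.

For $i=1,\dots,r$, use (L) to join $b_{i-1}$ to $a_i$ by a path whose interior avoids all these cycles and all earlier paths. This is possible because the union $M$ of all the cycles and paths has only $O(k^{0.72})$ vertices. For some $L_0$, the graph $M$ contains $a_0$--$b_r$ paths of lengths $L_0+2i$ and $L_0+g+2i$ for all $0\le i\le r$. With $L=L_0+g=O(k^{0.72})$, it therefore contains an $a_0$--$b_r$ path of every integer length in $[L,L+r]$.

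\medskip\noindent\emph{Closing the cycle.}
Call an $a_0$--$b_r$ path in $G[U]$ \emph{admissible} if its interior avoids $M$, it has at least $\sqrt k$ vertices in $A$, and its length is at most $k-L$. An admissible path exists: choose $\lceil\sqrt k\rceil$ vertices of $A\setminus V(M)$ and link $a_0$ to $b_r$ through them by (L), with total length $O(k^{0.52})$.

Let $P$ be a longest admissible path. If its length is at least $k-L-r$, then $P$ and a suitable path in $M$ form a $C_k$. So suppose that it is shorter.

Let $j=\lfloor k^{0.6}\rfloor$ and $q=\lceil k^{0.45}\rceil$. Apply (C) with $W=V(M)\cup V(P)$ to get a cycle $Q$ of length $2j$. We find $q$ disjoint paths from $Q$ to $P$ in $G[U]-V(M)$, each of length at most $\ell$ and with no internal vertex in $P\cup Q$. At each stage the earlier paths cover $O(k^{0.47})$ vertices. So we can choose a vertex of $A\cap V(Q)$ and a vertex of $A\cap V(P)$, both outside $M$ and the earlier paths. We link them by (L), avoiding $M$ and the earlier paths, and take a minimal subpath from $Q$ to $P$.

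Two of the $q$ paths end within distance $k/(q-1)=O(k^{0.55})$ of each other on $P$. Replace the segment of $P$ between these ends by the two paths and the longer arc of $Q$ between their other ends. This arc has at least $j$ edges, and hence at least $j/2\ge\sqrt k$ vertices in $A$. The length increases by at least $j-k/(q-1)>0$ and by at most $2j+2\ell\le r$. The new path is admissible and longer than $P$, a contradiction.
\end{proof}

\section{The upper bound in Theorem~\ref{main}}

Fix the absolute constants
\[
\eps=(c_{30}/16)^2<10^{-100},\qquad s_1=\lceil1040/\eps^2\rceil.
\]
Choose $m_0$ sufficiently large in terms of these, and then $k_0$ sufficiently large in terms of $m_0$. Fix $k\ge k_0$ and write $F=F_k$. This is a nondecreasing function on the nonnegative integers.

Suppose that the upper bound fails, and let $H$ be a counterexample with the fewest edges. Put
\[
m=e(H),\quad n=|H|,\quad t=t(m),\quad \chi=\chi(H)\le t,\quad N=F(m).
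\]
Let $G$ be a $C_k$-free graph on $N$ vertices with $H\not\subseteq\ol G$. We say that a graph \emph{embeds in} $Y\subseteq V(G)$ if $\ol G[Y]$ contains a copy of it. The minimality of $m$ gives the following.
\begin{itemize}
\item[(E)] A graph $H'$ with $e(H')<m$, possibly with isolated vertices, embeds in every $Y$ with $|Y|\ge\max\{F(e(H')),|H'|\}$.
\end{itemize}

\subsection*{Step 0: $m>m_0$}

There are finitely many graphs with at most $m_0$ edges and no isolated vertices. So if $m\le m_0$, then (T1) applies to $H$. It gives $R(C_k,H)\le F(m)$ if $m\le2$, if $\chi<t$ (as $\sigma(H)\le2m_0\le k$), or if $\sigma(H)=1$.

In the remaining case, $\chi=t\ge3$ and $\chi(H-v)=t$ for every vertex $v$. Take $v$ in a subgraph of minimum degree at least $t-1$. Then
\[
\binom t2\le e(H-v)=m-\deg v\le\binom{t+1}2-1-(t-1)=\binom t2.
\]
So $\deg v=t-1$, and $H-v$ is $K_t$ plus isolated vertices. All neighbours of $v$ lie in the chosen subgraph, so they have degree at least $2$ and lie in this $K_t$. Thus $H$ is $K_{t+1}$ minus an edge. Deleting a neighbour of $v$ then lowers the chromatic number, a contradiction.

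\medskip
From now on $t$ is large. We have $N\ge2m$ and $N\ge kt/2$, so $k/N$ is as small as we wish in terms of $\eps$ and $s_1$. For $0\le m'\le m$ we have
\begin{equation}\label{smooth}
F(m')\le\sqrt{\frac{m'}m}\,N+2k\le\Bigl(1-\frac{m-m'}{2m}\Bigr)N+2k.
\end{equation}
The first inequality is clear for $m'=2$ and for the term $2m'+h$. For the other term, use $t(m')-1\le\sqrt{2m'}$ and $(k-1)\sqrt{2m}\le(k-1)(t+\frac12)\le N+\frac32k$.

\subsection*{Step 1: $n\le N/2$}

Let $p$ be the number of components of $H$ that are single edges. If $p\ge k$, embed the other components by (E). They use at most $2(m-p)$ vertices, so at least $2p+h$ vertices remain. Then (T4) completes a copy of $H$. Hence $p<k$.

Every other component with $e$ edges has at most $3e/2$ vertices, so $n\le3N/4+p/2$. Suppose $p\ge1$, and embed $H$ minus one single-edge component. At least $N/4-k/2\ge k$ vertices remain. They do not form a clique of $G$, so we can complete a copy of $H$. Hence $p=0$ and $n\le3N/4$.

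If $n>N/2$, then $H$ has at least $n-m>h/2\ge k/5$ components. One of them, $T$, has at most $5m/k$ edges. Embed $H-V(T)$, leaving at least $N/4$ vertices. By \eqref{smooth}, $|T|\le F(e(T))\le\sqrt{5/k}\,N+2k\le N/4$. So $T$ embeds in the remaining vertices, a contradiction. This proves $n\le N/2$.

\medskip
There are no edges of $G$ between a set $X$ and $V(G)\setminus\Gamma[X]$. So (E) and Step~1 give the following.
\begin{itemize}
\item[(R)] If $\emptyset\ne S\subseteq V(H)$, the graph $H[S]$ embeds in $X$, and $|\Gamma[X]|\le N/2$, then
\[
F(e(H-S))>N-|\Gamma[X]|.
\]
\end{itemize}
We shall also use the fact that the $j$ vertices of largest degree in $H$ meet at least $jm/n$ edges.

\subsection*{Step 2: $\alpha(G)<(1/2-3\eps)N$}

Suppose not. Let $I$ be a maximum independent set of $G$, and put $a=|I|$ and $p=n-a$. Since $H$ does not embed in $I$, we have $1\le p\le3\eps N$ and $2m\le N\le2.1n$. As $H$ has no isolated vertices, at most $(2m-n)/2\le0.55n$ of its vertices have degree at least $3$. So $H$ has an independent set $S$ of vertices of degree at most $2$ with $|S|\ge0.15n\ge200p$.

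For $y\in V(G)\setminus I$, let $\rho(y)$ be the probability that a uniformly random pair of distinct vertices of $I$ contains no neighbour of $y$. We claim that
\begin{equation}\label{rho}
\sum_{y\in Y}\rho(y)<p\qquad\text{for every }Y\subseteq V(G)\setminus I\text{ with }|Y|\le200p.
\end{equation}
To see this, assign distinct vertices $u_y\in S$ to the elements $y\in Y$. Together they have at most $400p\le a$ neighbours in $H$. Map these neighbours into $I$ by a uniformly random injection $\varphi$. Call $y$ \emph{good} if it is adjacent in $G$ to no image of a neighbour of $u_y$. This has probability at least $\rho(y)$.

If \eqref{rho} fails, some $\varphi$ makes at least $p$ vertices good. Map $u_y$ to $y$ for exactly $p$ good vertices $y$, and extend $\varphi$ to a bijection from the other $a$ vertices of $H$ to $I$. This embeds $H$ in $\ol G$, a contradiction. So \eqref{rho} holds.

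A vertex outside $I$ with at most $a/4$ neighbours in $I$ has $\rho\ge1/2$. By \eqref{rho}, there are fewer than $2p$ such vertices. Since $N-a\ge2n-a=a+2p$, more than $a$ vertices outside $I$ have more than $a/4$ neighbours in $I$. Two of them, $y$ and $y'$, are adjacent, because $\alpha(G)=a$.

Similarly, a vertex outside $I$ with at most $0.9a$ neighbours in $I$ has $\rho\ge1/200$, so there are fewer than $200p$ of these. Hence there are distinct vertices $z_1,\dots,z_k\notin I\cup\{y,y'\}$, each with more than $0.9a$ neighbours in $I$. Each $z_i$ has at least $0.15a\ge k$ common neighbours in $I$ with each of $y$, $y'$ and the other $z_j$.

If $k$ is even, join $z_1,\dots,z_{k/2}$ cyclically through distinct common neighbours in $I$. If $k$ is odd, join consecutive terms of $y,z_1,\dots,z_{(k-3)/2},y'$ in this way and add the edge $y'y$. In both cases we obtain a $C_k$, a contradiction.

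\subsection*{Step 3: almost all edges of $H$ lie in a subgraph of large minimum degree}

Put
\[
\Delta=\max\{10k,\,N/k^{10}\},\qquad d=\frac{\eps^2N}{2\Delta}.
\]
Since $N/k$ and $k$ are large, $d\ge s_1\ge1/\eps$. Obtain $H^*$ from $H$ by repeatedly deleting a vertex of current degree at most $d$. Every vertex of $H^*$ has degree greater than $d$ in $H^*$, so $|H^*|\le2m/d\le\eps N$. We show that
\begin{equation}\label{core}
e(H^*)>(1-10\eps)m\qquad\text{and}\qquad n\le N/10.
\end{equation}

Start with $G$ and two empty sets $D,J$, and repeat the following until no vertices remain.
\begin{itemize}
\item If the current graph has a vertex of degree less than $\Delta$, add it to $D$ and delete it.
\item Otherwise, Proposition~\ref{structure} applies to the current graph with $s=s_1$. Outcomes (a) and (b) are impossible, as all closed neighbourhoods have more than $10k$ vertices. Add the set given by (c) to $J$, and delete its closed neighbourhood in the current graph.
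\end{itemize}
At the end, $J$ is independent and $|D|+(2+\eps)|J|\ge N$. For every edge of $G[D\cup J]$, the end that was deleted first lies in $D$. So this graph has at most $\Delta N$ edges, and at most $\eps N$ of its vertices have degree greater than $2\Delta/\eps$. Let $V_0$ consist of its other vertices. By Steps~1 and~2,
\begin{equation}\label{V0}
|V_0|\ge(1-\eps)N-(1+\eps)|J|\ge(1/2+\eps)N\ge n+\eps N.
\end{equation}

Any embedding of $H^*$ in $V_0$ extends to $H$. Indeed, restore the deleted vertices of $H$ in reverse order. At each stage fewer than $n$ vertices of $V_0$ are occupied, and at most $d\cdot2\Delta/\eps=\eps N$ are adjacent in $G$ to the image of a neighbour of the next vertex.

Hence $H^*$ does not embed in $V_0$. As $J\cap V_0$ is independent, it has fewer than $|H^*|\le\eps N$ vertices. Thus $|J|<2\eps N$, and the first inequality of \eqref{V0} gives $|V_0|\ge(1-4\eps)N$.

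If $e(H^*)\le(1-10\eps)m$, then \eqref{smooth} gives $F(e(H^*))\le(1-5\eps)N+2k\le|V_0|$, contrary to (E). This proves the first part of \eqref{core}. The second follows, since $n\le|H^*|+2(m-e(H^*))\le11\eps N$.

\subsection*{Step 4: $N\le k^{10}$}

Here we follow the argument of~\cite{CFMPP}. Suppose that $N>k^{10}$. If $n\le N^{3/4}$, then (T3) gives $R(C_k,H)\le3kn^{1.1}\le3N^{0.925}\le N$, a contradiction. So $n>N^{3/4}$, and $2k(\chi-1)\le2k\sqrt N\le n/10$. By (T5), every subgraph $H'$ of $H$ satisfies
\begin{equation}\label{paths}
R(P_{2k},H')\le|H'|+n/10.
\end{equation}

Let $u$ be a vertex of minimum degree in $H$, and embed $H-u$ by (E). Every unused vertex of $G$ is adjacent to the image of a neighbour of $u$. So $G$ has a vertex $v$ of degree at least $(N-n)/(2m/n)\ge0.9n$. Let $X$ consist of $\lceil0.9n\rceil$ neighbours of $v$.

The set $X$ spans no $P_{k-1}$, as such a path would form a $C_k$ with $v$. The set $\Gamma(X)\setminus\{v\}$ spans no $P_{2k}$, by (T6) applied after deleting the edges from $v$ to vertices outside $X$. By \eqref{paths}, the latter set has fewer than $1.1n$ vertices. Hence $|\Gamma[X]|\le3n\le0.3N$.

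Let $S$ consist of the $\lceil0.7n\rceil$ vertices of largest degree in $H$. By \eqref{paths}, $H[S]$ embeds in $X$. Also $e(H-S)\le0.3m$, so \eqref{smooth} gives $F(e(H-S))\le0.55N+2k\le0.7N$. This contradicts (R).

\medskip
It follows that $\Delta=10k$, and so $d\ge\eps^2t/40$.

\subsection*{Step 5: two small sets in $H$}

We claim that for some $s\in\{30,s_1\}$ there are nonempty sets $S_1,S_2\subseteq V(H)$ such that
\begin{itemize}
\item[(i)] $S_1$ is independent, $|S_1|\le c_sk$, and $F(e(H-S_1))\le N-(k-1)$;
\item[(ii)] $|S_2|=s$, and $S_2$ meets at least $13t$ edges.
\end{itemize}
When checking (i) we may ignore the special value $F(2)=k+1$, since it is less than $N-k$.

First we show that the last inequality in (i) holds whenever $S_1$ meets at least $2m/t$ edges. Note that $t-1\le2m/t<t+1$. Let $m'=e(H-S_1)$. Then
\[
m'\le m\Bigl(1-\frac2t\Bigr)<\binom{t+1}2\Bigl(1-\frac2t\Bigr)<\binom t2.
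\]
So the second term of $F(m')$ is at most $(k-1)(t-2)+1\le N-(k-1)$. If $k-1\le2(t-1)$, the first term satisfies $2m'+h\le2m+h-(k-1)\le N-(k-1)$. If $k-1>2(t-1)$, it satisfies
\[
2m'+h\le t(t-1)+\frac{k-1}2\le\frac{(k-1)(t+1)}2\le(k-1)(t-2)\le N-(k-1).
\]

\medskip\noindent\emph{Case 1: $\chi\le(1-10\eps)t$.}
Take $s=s_1$. The graph $H^*$ has more than $d\ge s$ vertices. Any $s$ of them have degree sum at least $sd\ge26t$, so they meet at least $13t$ edges. This gives $S_2$.

By \eqref{core}, some class in a proper $\chi$-colouring of $H^*$ meets at least $2e(H^*)/\chi\ge2m/t$ edges. Let $S_1$ be this class if it has at most $s$ vertices, and any $s$ of its vertices otherwise. In both cases $S_1$ meets at least $2m/t$ edges, and $|S_1|\le s\le c_sk$.

\medskip\noindent\emph{Case 2: $\chi>(1-10\eps)t$.}
Take $s=30$. The graph $H$ has a subgraph of minimum degree at least $\chi-1\ge(1-11\eps)t$. Any $30$ of its vertices form a suitable $S_2$. Let $u$ be one of its vertices.

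If $k\le t/2$, take $S_1=\{u\}$. Since $\deg u\ge k$, the first term of $F(e(H-u))$ is at most $N-2k$. The second is at most $(k-1)(t-1)+1\le m+1\le N-k$. So (i) holds.

Now suppose that $k>t/2$. Then $8\sqrt\eps\,t\le c_{30}k$, so it suffices to find an independent set of size at most $8\sqrt\eps\,t$ that meets at least $2m/t$ edges. Put $p=\lceil12\eps t\rceil$, and extend $\{u\}$ to a maximal independent set $S_0$ of $H$.
\begin{itemize}
\item If $|S_0|>p$, take $u$ and $p$ other vertices of $S_0$. They meet at least $(1-11\eps)t+p\ge t+1$ edges.
\item If $|S_0|\le p$ and $S_0$ meets at least $2m/t$ edges, take $S_0$.
\item Otherwise $|S_0|\le p$ and $S_0$ meets at most $t$ edges. As $S_0$ dominates $H$, we get $n\le t+p$. Let $S_1$ be a class in a proper $\chi$-colouring of $H$ that meets at least $2m/\chi\ge2m/t$ edges. Counting non-edges gives
\[
\binom{|S_1|}2\le\binom{t+p}2-\binom t2\le2tp,
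\]
so $|S_1|\le1+2\sqrt{tp}\le8\sqrt\eps\,t$.
\end{itemize}
This proves the claim.

\subsection*{Step 6: the contradiction}

Since $2k\le N\le k^{10}$, Proposition~\ref{structure} applies to $G$ with the value of $s$ from Step~5. Let $X$ be the set it gives.

In outcome (a), the edgeless graph $H[S_1]$ embeds in $X$, and $|\Gamma[X]|\le k-1$. So (i) contradicts (R).

In outcome (b), $H[S_2]$ embeds in $X$, and $|\Gamma[X]|\le10k\le N/2$. By (ii) and \eqref{smooth},
\[
F(e(H-S_2))\le N-\frac{13tN}{2m}+2k\le N-\frac{13(k-1)(t-1)}{t+1}+2k\le N-10k.
\]
This contradicts (R).

In outcome (c), we have $k\le|X|<n\le N/10$, since $X$ is independent and $H$ does not embed in it. So $|\Gamma[X]|\le3|X|\le N/2$. Let $S$ consist of the $|X|$ vertices of largest degree in $H$. Then $H[S]$ embeds in $X$, and by \eqref{smooth},
\[
F(e(H-S))\le N-\frac{|X|N}{2n}+2k\le N-5|X|+2k\le N-3|X|.
\]
This contradicts (R) as well. Hence no counterexample exists, and Theorem~\ref{main} is proved.\qed

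\end{document}
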